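\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Failure of Lieb-Robinson bounds and of the infinite-volume dynamics for hard-core fermions in the continuum}
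\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dynamics of interacting fermions in the continuum need not have a thermodynamic limit. The particles move in $\R^3$ and interact through a convex hard core, which may be arbitrarily close to a ball. We construct a state in which all moments of the local particle number and kinetic energy are uniformly bounded, and even vanish at infinity, but for which the finite-volume evolutions of a fixed local observable fail to converge at every small positive time. In the same state, one fermion created arbitrarily far away changes a local expectation by order one in an arbitrarily short time. Hence no Lieb-Robinson bound holds, whatever the shape of the light cone.
\end{abstract}

\maketitle

\section{Introduction}

On a lattice, the Lieb-Robinson bound~\cite{LR} makes the evolution of a local observable insensitive to distant parts of the system, and the existence of the infinite-volume dynamics follows. For fermions in the continuum with a pair interaction, the corresponding problem is an old one, see~\cite[Section~6.3]{BR}. Bachmann and De~Nittis~\cite{BD} record it as open in general.

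It has been solved for interactions that are regularized in the ultraviolet, by a momentum cutoff~\cite{NT}, by smearing the fields~\cite{GNRS,HLS}, or by expanding them in a localized frame~\cite{BD}. These results hold in operator norm. For genuine pair potentials, the CAR algebra is in general not invariant under the dynamics~\cite{Siebert2}, although a larger algebra is~\cite{Siebert1}. The natural remedy is to restrict the states. Lemm, Lu and Singh~\cite{LLS} have recently proved a Lieb-Robinson bound in one dimension, for smooth potentials and for states with controlled moments of the local particle number and energy. The infinite-volume dynamics of lattice bosons is constructed under similar conditions in~\cite{DLL}. One may therefore hope that, for any repulsive interaction of finite range, uniform bounds on all local moments imply a propagation estimate with some light cone, and with it the existence of the dynamics.

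We prove that this is false in three dimensions. The interaction is a translation invariant hard core, and the excluded body is any symmetric convex set with eighteen flat faces, however small. The state is a mixture of Slater determinants of smooth wave packets, and all its local moments decay like a power of the distance to the origin. Nevertheless, at every small positive time, the occupation of a fixed orbital oscillates between values close to $0$ and close to $1$ as the volume grows. To our knowledge, this is the first example of a continuum Fermi gas with a stable finite-range pair interaction whose dynamics has no thermodynamic limit in a state with bounded local moments.

The mechanism is borrowed from classical mechanics. Collisions can concentrate the energy of many particles in a single one, and conservation of energy alone does not exclude a collapse in three dimensions, see~\cite{Lanford,FD} and the discussion in~\cite{CMP}. We also use collisions as switches, as in the billiard-ball computer of~\cite{FT}. Accelerating signals are known for lattice bosons as well~\cite{EG,KVS}. Three things have to be added here. First, a classical cascade of spheres needs a precision that the uncertainty principle does not allow. On a flat face, however, a collision maps a product of Gaussians to a product of Gaussians of the same width, so errors are not amplified. Second, we arrange about $R^2$ slow particles in a ball of radius at most $R^{3/4}$, up to logarithms, so that they pass their energy to one particle in a time that tends to zero with $1/\log R$. Third, such an arrangement is so small that it can be placed at random among a power of $R$ locations. This is what bounds the local moments.

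We make no claim about exact spheres, smooth potentials, equilibrium states or two dimensions. In particular, the classical dynamics does exist in three dimensions for smooth, bounded, repulsive potentials~\cite{CMP}. Our result shows that a positive theorem in $\R^3$ must use more than repulsion, finite range and local moment bounds.

Section~\ref{sec:setting} introduces the model and states the theorem. Section~\ref{sec:cascade} describes the classical cascades, and Section~\ref{sec:packets} shows that the Schr\"odinger evolution follows them. The theorem is proved in Section~\ref{sec:signals}. The geometric construction of the cascades is deferred to Section~\ref{sec:add}.

\section{Hard-core fermions in the continuum}\label{sec:setting}

\subsection{The Hamiltonian}

Let $\caD$ be the set of the eighteen unit vectors $\pm e_i$ and $(\pm e_i\pm e_j)/\sqrt2$, $i<j$, in $\R^3$.

\begin{assumption}\label{ass:K}
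The set $K\subset\R^3$ is compact and convex, and $K=-K$. Let $h_\nu=\max_{r\in K}\nu\cdot r$. There is $\delta>0$ such that for every $\nu\in\caD$, the face $\{r\in K:\nu\cdot r=h_\nu\}$ contains a disc of radius $30\delta$. We denote its centre by $p_\nu$, with $p_{-\nu}=-p_\nu$.
\end{assumption}

\begin{ex}
For small $\epsilon>0$, the set $K=\{r:|r|\leqslant1,\ \nu\cdot r\leqslant1-\epsilon\text{ for all }\nu\in\caD\}$ satisfies the assumption. It is the unit ball with eighteen small caps removed. \hfill$\blacktriangleleft$
\end{ex}

Let $B_L$ be the open ball of radius $L\in(0,\infty]$ about the origin. The \emph{hard-core subspace} of the fermionic Fock space over $L^2(B_L)$ consists of the vectors whose $N$-particle components vanish outside
\[
\Omega_{N,L}=\{x\in B_L^N:\ x_i-x_j\notin K\text{ for all }i\neq j\}.
\]
On it, $H_L$ is the direct sum of the operators $-\frac12\sum_i\Delta_i$ with Dirichlet conditions. Their domains are the antisymmetric $u\in H^1_0(\Omega_{N,L})$ with $\Delta u\in L^2(\Omega_{N,L})$. In other words, the pair potential is $+\infty$ on $K$ and zero elsewhere. We set $H_L=0$ on the orthogonal complement, write $H=H_\infty$, and let
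\[
\tau^L_t(A)=\ep{\iu tH_L}A\,\ep{-\iu tH_L}.
\]

A state $\omega$ on the CAR algebra over $L^2(\R^3)$ is a \emph{hard-core state} if its restriction to each $B_L$, $L<\infty$, is given by a density matrix on the hard-core subspace. This density matrix defines $\omega(\tau_t^L(A))$ and the expectations of positive unbounded local operators.

Fix a smooth radial function $0\leqslant\eta\leqslant1$, supported in $B_1$ and equal to $1$ on $B_{1/2}$. With $\eta_x=\eta(\cdot-x)$, let
\[
\caE_{m,x}=\mathrm{d}\Gamma\big(\eta_x(1-\Delta)^m\eta_x\big),\qquad m\in\N_0,\ x\in\R^3.
\]
For $m=0$ this is the local particle number, and for $m=1$ it controls the local kinetic energy.

\subsection{The result}

Fix a normalized $f\in C_c^\infty(B_\delta)$ and let $n_f=a^*(f)a(f)$.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass:K}, there are $t_0>0$, a gauge-invariant hard-core state $\omega$ and a sequence $R_k\to\infty$ with the following properties. Let $L_k=R_k^{3/2}$.
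\begin{enumerate}
\item[(i)] For all $m\in\N_0$ and $p\in\N$ there is $C_{m,p}$ such that
\[
\omega\big(\caE_{m,x}^{\,p}\big)\leqslant C_{m,p}(1+|x|)^{-1/6},\qquad x\in\R^3.
\]
\item[(ii)] For every $t\in(0,t_0]$ and all large $k$,
\[
\omega\big(\tau_t^{L_k}(n_f)\big)\leqslant\tfrac1{10},\qquad \omega\big(\tau_t^{L_k^2}(n_f)\big)\geqslant\tfrac9{10}.
\]
In particular, $\omega(\tau_t^L(n_f))$ has no limit as $L\to\infty$.
\item[(iii)] Let $f_k=f(\cdot+R_ke_1)$ and $b_k=a(f_k)+a^*(f_k)$. For every $t\in(0,t_0]$ and all large $k$,
\[
\omega\big(b_k\,[\tau_t^{L_k}(n_f),b_k]\big)\geqslant\tfrac9{10}.
\]
\end{enumerate}
\end{thm}

The operators $b_k$ are translates of one fixed local unitary. By (iii), the commutator does not decay with the distance at any fixed small time, even when it is measured in the state $\omega$ only. For free fermions it decays in operator norm.

\subsection{Approximate solutions}

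Let $\mathscr D$ be the set of hard-core vectors in the domain of $H$ that have a definite particle number. A vector is \emph{supported} in $Z\subset\R^3$ if it lies in the Fock space over $L^2(Z)$. Two compact sets $Z,Z'$ are \emph{compatible} if $(Z-Z')\cap K=\emptyset$. They are then disjoint. If $\Phi,\Phi'\in\mathscr D$ are supported in compatible sets, then $\Phi\wedge\Phi'\in\mathscr D$ and
\begin{equation}\label{eq:wedge}
\|\Phi\wedge\Phi'\|=\|\Phi\|\|\Phi'\|,\qquad H(\Phi\wedge\Phi')=H\Phi\wedge\Phi'+\Phi\wedge H\Phi'.
\end{equation}
The first identity only requires disjoint supports.

\begin{defn}
Let $\Phi:[0,1]\to\mathscr D$ be piecewise $C^1$, with $H\Phi_t$ piecewise continuous. It is an \emph{$\epsilon$-solution} if
\[
\int_0^1\|(\iu\partial_t-H)\Phi_t\|\dd t+\sum_t\|\Phi_{t+}-\Phi_{t-}\|\leqslant\epsilon .
\]
It is \emph{carried} by compact sets $Z_t$ if $\Phi_{t\pm}$ and $\partial_t\Phi_t$ are supported in $Z_t$.
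\end{defn}

On vectors of $\mathscr D$ supported in a compact subset of $B_L$, the operators $H$ and $H_L$ agree. Hence, if $Z_t\subset B_L$ for all $t$, Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\|\ep{-\iu tH_L}\Phi_0-\Phi_t\|\leqslant\epsilon,\qquad t\in[0,1].
\end{equation}
Suppose that an $\epsilon$-solution $\Phi$ and an $\epsilon'$-solution $\Phi'$ are carried by compatible sets at each time, and that their norms are at most $2$. By~\eqref{eq:wedge}, $\Phi\wedge\Phi'$ is then a $2(\epsilon+\epsilon')$-solution.

\section{Collision cascades}\label{sec:cascade}

\subsection{Splitting trees}

It is easier to describe a cascade backwards in time, and first for point particles. A projectile then hits a target at rest, and the two leave at right angles with equal speeds.

\begin{defn}
A \emph{splitting tree} is a finite binary tree with one incoming edge, in which each edge carries a velocity with direction in $\caD$. At each vertex, the incoming velocity $v$ and the outgoing velocities $v',v''$ satisfy
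\[
v=v'+v'',\qquad v'\perp v'',\qquad |v'|=|v''|.
\]
Each edge joining two vertices is given a positive duration. The root vertex is at the origin and is reached at time $0$.

At any time there is one particle on each edge that is being traversed, and one particle at rest at each vertex that has not been reached. Two particles are \emph{partners} at that time if one moves on the edge leading to the vertex at which the other rests, or if they move on the two edges leaving one vertex.
\end{defn}

If $e,e'$ are perpendicular signed coordinate vectors, the direction $e$ can split into $e\pm e'$, and $e+e'$ splits into $e$ and $e'$. The speed drops by a factor $\sqrt2$ in each generation. The point of the next result is that the size of the tree can grow more slowly than the incoming speed.

\begin{prop}\label{prop:tree}
There are constants $\mu>1$, $1<\lambda\leqslant\mu^{3/4}$, $\rho,v_*\in(0,1]$, $T>2$ and $C$ such that for every $n\in\N$ there is a splitting tree with incoming velocity $\mu^ne_1$, depth at most $Cn$, and the following properties.
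\begin{enumerate}
\item[(i)] All vertices are reached by time $T-2$, and all terminal edges have speed $v_*$.
\item[(ii)] Up to time $T$, all particles except the one on the incoming edge stay within distance $\lambda^n$ of the origin. During $[T-2,T]$ they are at distance at least $2$ from the $x_1$-axis.
\item[(iii)] Up to time $T$, particles that are not partners are at distance at least $\rho$.
\end{enumerate}
\end{prop}

The proof is given in Section~\ref{sec:add}.

\subsection{Histories}

From now on $J\in\N$ is a large parameter, and
\[
w_t=\delta\,(1+J^4t^2)^{1/2}.
\]
This will be the radius of a wave packet at time $t$.

\begin{defn}\label{def:history}
A \emph{history} is a finite family of continuous, piecewise linear paths $X_i:[0,1]\to\R^3$ whose velocities change only in collisions. In a collision of $i$ and $j$ at time $t_c$ with normal $\nu\in\caD$, the point $X_i-X_j$ lies in the face of $K$ with normal $\nu$, within $10\delta$ of $p_\nu$. The incoming relative velocity $W=\dot X_i-\dot X_j$ satisfies $-\nu\cdot W\geqslant|W|/\sqrt2>0$, and the two particles exchange the $\nu$-components of their velocities. The \emph{window} of the collision is the interval $|t-t_c|\leqslant10\delta/|\nu\cdot W|$. We require:
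\begin{enumerate}
\item[(H1)] All windows lie in $(0,J^{-2})$, and windows involving a common particle are disjoint.
\item[(H2)] If $t$ is not in the interior of a window of the pair $i,j$, then $\dist(X_i(t)-X_j(t),K)>4w_t$.
\end{enumerate}
\end{defn}

Condition (H2) is automatic for two particles that move straight into or out of their own collision, provided that $t_c\leqslant J^{-2}/2$, $|\nu\cdot W|\geqslant v_*J^6$ and $J$ is large. Indeed, outside the window,
\begin{equation}\label{eq:partners}
\dist(X_i-X_j,K)\geqslant\nu\cdot(X_i-X_j)-h_\nu=|\nu\cdot W|\,|t-t_c|>4w_t .
\end{equation}
For $t\leqslant J^{-2}$, the last inequality follows from $10\delta>4\sqrt2\,\delta$. For $t\geqslant J^{-2}$, it follows from $v_*J^6t/2>4\sqrt2\,\delta J^2t$.

\begin{lemma}\label{lem:gun}
Let $J$ be large, $n\in\{J,2J\}$, $z\in\R^3$, $e\in\{e_1,e_2\}$ and $t_1\in[(T-1)J^{-3},TJ^{-3}]$. There is a history with at most $\ep{CJ}$ particles and collisions such that:
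\begin{enumerate}
\item[(i)] After time $t_1$, one particle, the \emph{bullet}, follows the line $z+(t-t_1)\mu^nJ^6e$, and all others are at rest. Apart from the bullet after $t_1$, all particles stay within $2J^3\lambda^n$ of $z$.
\item[(ii)] At time $0$, the particles have speeds at most $J^6$, mutual distances at least $cJ^3$, and distance at least $J^3$ from the line $z+\R e$.
\end{enumerate}
Here $C,c>0$ do not depend on $J$. We call this history a \emph{gun} of order $n$ at $z$.
\end{lemma}

\begin{proof}
Take the tree of Proposition~\ref{prop:tree} and apply a symmetry of the cube so that its incoming direction is $-e$. Multiply lengths by $J^3$ and velocities by $J^6$, hence times by $J^{-3}$, and move the root to $z$.

We keep all velocities and durations, and give the particles their cores, starting from the root. At a vertex with $v=v'+v''$, let $\nu=v'/|v'|$, and place the target at the position of the arriving projectile plus $p_\nu$. The exchange of $\nu$-components gives the target the velocity $v'$ and the projectile the velocity $v''$, and $|\nu\cdot W|=|W|/\sqrt2\geqslant v_*J^6$. This displaces every particle by $O(J)$, since the depth is $O(J)$. Finally, we replace the time $s$ by $t=t_1-s$.

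All collisions now occur in $[J^{-3},TJ^{-3}]$, and their windows have length $O(J^{-6})$. A particle moves a distance $O(\delta)$ during a window. Between two collisions it moves at least $\rho J^3$, because resting targets are not partners. This gives (H1). Particles that are not partners are at distance at least $\rho J^3-O(J)$, whereas $w_t=O(J^2)$. Together with~\eqref{eq:partners}, this gives (H2). Properties (i) and (ii) follow from Proposition~\ref{prop:tree} and, for partners at time $0$, from~\eqref{eq:partners}.
\end{proof}

\section{Wave packets along a history}\label{sec:packets}

The Gaussian
\[
G_t(x)=\frac{(J^2/\pi)^{3/4}}{(1+\iu J^2t)^{3/2}}\exp\Big(-\frac{J^2|x|^2}{2(1+\iu J^2t)}\Big)
\]
solves the free Schr\"odinger equation, and its width is $w_t/(\delta J)$. Let $g_t$ be the normalized multiple of $\eta(x/w_t)G_t(x)$. By scaling, the normalizing factor does not depend on $t$. The mass of $G_t$ in $|x|\geqslant w_t/2$ is $O(\ep{-cJ^2})$, and differentiation only produces powers of $J$. Hence
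\begin{equation}\label{eq:gauss}
\|g_t-G_t\|+\|(\iu\partial_t+\tfrac12\Delta)g_t\|\leqslant\epsilon_J:=C\ep{-cJ^2},\qquad t\in[0,1].
\end{equation}
For a line $X(t)=x_0+vt$, we set
\[
g_t^X(x)=\ep{\iu(v\cdot x-|v|^2t/2)}g_t(x-X(t)),
\]
and we define $G^X_t$ in the same way. By Galilean invariance, \eqref{eq:gauss} holds for $g^X$ and $G^X$ with the same $\epsilon_J$, whatever the velocity. For a piecewise linear path, $g^X_t$ refers to its current linear piece.

\begin{prop}\label{prop:packets}
Let $C_1>0$ and let $J$ be large, depending on $C_1$. For every history with at most $\ep{C_1J}$ particles and collisions, there is an $\ep{-J}$-solution $\Phi$ that is carried by the closed balls of radius $2w_t$ about the points $X_i(t)$, and whose initial value is the unit vector
\[
\Phi_0=\bigwedge\nolimits_i g_0^{X_i}.
\]
\end{prop}

\begin{proof}
We first treat one collision, of particles $1$ and $2$, by the method of images. Let
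\[
\alpha(x_1,x_2)=\nu\cdot(x_1-x_2)-h_\nu,\qquad \caR(x_1,x_2)=(x_1-\alpha\nu,\ x_2+\alpha\nu).
\]
The map $\caR$ is the orthogonal reflection of $\R^6$ in the hyperplane $\alpha=0$. It maps the incoming lines $(X_1,X_2)$, prolonged through the window, to the outgoing lines $(X_1',X_2')$. Since $G_t\otimes G_t$ is radial in $\R^6$, there is a constant $\vartheta\in\R$ such that
\begin{equation}\label{eq:image}
\big(G_t^{X_1}\otimes G_t^{X_2}\big)\circ\caR=\ep{\iu\vartheta}\,G_t^{X_1'}\otimes G_t^{X_2'} .
\end{equation}
For $t$ in the window, let
\[
F_t=g_t^{X_1}\otimes g_t^{X_2},\qquad u_t=(F_t-F_t\circ\caR)\,\mathbf 1_{\{\alpha>0\}} .
\]

Here $w_t\leqslant\sqrt2\,\delta$, so $F_t$ is supported in a ball of radius $2\delta$ in $\R^6$. On this ball, $x_1-x_2$ differs from $X_1-X_2$ by less than $3\delta$. During the window, $X_1-X_2$ stays within $10\sqrt2\,\delta<15\delta$ of the point of contact. The support of $u_t$ therefore meets the hyperplane only where $|x_1-x_2-p_\nu|<28\delta$, which is inside the face of $K$.

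By convexity, the half-space $\alpha>0$ is contained in $\Omega_{2,\infty}$. The function $u_t$ is smooth on the closed half-space and vanishes on its boundary. By the previous paragraph, it also vanishes near every point of the hyperplane that belongs to $\Omega_{2,\infty}$. Hence $u_t$ is in the domain of the Dirichlet Laplacian of $\Omega_{2,\infty}$. The Laplacian commutes with $\caR$, so~\eqref{eq:gauss} gives
\[
\|(\iu\partial_t+\tfrac12\Delta)u_t\|\leqslant4\epsilon_J .
\]
Exchanging the two particles maps the half-space to a disjoint one. The antisymmetrization $2^{-1/2}(u_t(x_1,x_2)-u_t(x_2,x_1))$ therefore belongs to $\mathscr D$, and it has the same norm and the same error as $u_t$.

At the beginning of the window, the centre of $F_t$ has $\alpha=10\delta$, so $u_t=F_t$. It follows that $\|u_t\|\leqslant1+4\epsilon_J$ throughout the window. At the end, the centre has $\alpha=-10\delta$, so $u_t=-F_t\circ\caR$. By~\eqref{eq:gauss} and~\eqref{eq:image}, this differs from $-\ep{\iu\vartheta}g_t^{X_1'}\otimes g_t^{X_2'}$ by at most $4\epsilon_J$. Finally, a point of the half-space is closer to the actual position of the pair than to its mirror image. So, on the support of $u_t$, each particle is within $2\delta$ of its position in the history.

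We now define $\Phi_t$ as a wedge product. It has one factor $g_t^{X_i}$ for each particle that is not in a window, and one antisymmetrized factor $u_t$ for each open window. This is unambiguous by (H1). When a window closes, we replace its factor by the two outgoing packets, keeping the phase $-\ep{\iu\vartheta}$. By (H2), the factors are supported in pairwise compatible sets. By~\eqref{eq:wedge}, the total error is at most
\[
8\,\ep{C_1J}\epsilon_J\,(1+4\epsilon_J)^{\exp(C_1J)},
\]
and this is smaller than $\ep{-J}$ for large $J$.
\end{proof}

\section{Signals from infinity}\label{sec:signals}

\subsection{Three histories}

Let
\[
R=\mu^J,\qquad t_*=TJ^{-3},\qquad \nu_0=(e_1+e_2)/\sqrt2,
\]
and consider the two lines
\[
X(t)=-p_{\nu_0}-Re_1+(t-t_*)RJ^6e_1,\qquad X'(t)=X(t_*)-p_{e_2}+(t-t_*)R^2J^6e_2 .
\]
An \emph{$A$-gun} is a gun of order $J$ at $X(t_*)-se_1$, with $s\in[R,2R]$, whose bullet follows $X$. A \emph{$B$-gun} is a gun of order $2J$ at $X'(t_*)-se_2$, with $s\in[R^2,2R^2]$, whose bullet follows $X'$. In both cases the required firing time lies in $[t_*-2J^{-6},t_*]$, so Lemma~\ref{lem:gun} provides such guns.

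We fix one gun for each $s$ in an arithmetic progression, with step $5J^3\lambda^J$ for the $A$-guns and $5J^3\lambda^{2J}$ for the $B$-guns. Since $\lambda^J\leqslant R^{3/4}$, this gives for large $J$ at least $R^{1/5}$ different $A$-guns and at least $R^{2/5}$ different $B$-guns. They initially occupy balls at mutual distance at least $J^3$. We write $\sA$ and $\sB$ for the initial vector, in the sense of Proposition~\ref{prop:packets}, of any one of them.

An $A$-gun is aimed at a particle at the origin. Its bullet can be intercepted by a $B$-gun, or by a particle at rest. Let
\[
\Sigma=[0,\infty)(-e_1)\ \cup\ [0,\infty)(e_1+e_2)\ \cup\ [0,\infty)(e_1-e_2).
\]

\begin{lemma}\label{lem:three}
Let $J$ be large and $|y|\leqslant\delta$. Each of the following initial configurations extends to a history.
\begin{enumerate}
\item[(a)] An $A$-gun and a $B$-gun. All particles stay in $\{2R/3\leqslant|x|\leqslant R^3/2\}$.
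\item[(b)] An $A$-gun and a particle at rest at $y$. All particles stay in $\{|x|\leqslant R^{3/2}/2\}$. Those with $|x|<2R/3$ are within $\frac12\diam K+3\delta$ of $\Sigma$, and there are none for $t\geqslant J^{-2}$.
\item[(c)] An $A$-gun and a particle at rest at $y-Re_1$. All particles stay in $\{2R/3\leqslant|x|\leqslant R^{3/2}/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case there is exactly one collision in addition to those inside the guns.

In (a), we have $X(t_*)-X'(t_*)=p_{e_2}$, so the bullets collide at time $t_*$ with normal $e_2$. The relative velocity $RJ^6(e_1-Re_2)$ satisfies the condition of Definition~\ref{def:history}. The second bullet stops, and the first leaves the vicinity of $-Re_1$ with velocity $RJ^6(e_1+Re_2)$.

In (b), the relative position $y-X(t)$ reaches the face with normal $\nu_0$ at time $t_*+J^{-6}+O(R^{-1}J^{-6})$, within $(1+\sqrt2)\delta$ of $p_{\nu_0}$. The two particles leave with velocities $\frac12RJ^6(e_1\pm e_2)$. By time $J^{-2}$ they have travelled much farther than $R$.

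In (c), the same collision takes place near $-Re_1$. The outgoing rays pass the origin at distance $R/\sqrt2-O(1)$.

The stated locations follow. The additional collision occurs at distance at least $R/2$ from the guns, and the outgoing particles do not come closer to them than $R/2$. The same lower bound holds between each bullet and the other gun. Hence (H1) and (H2) follow from Lemma~\ref{lem:gun} and~\eqref{eq:partners}.
\end{proof}

\subsection{The quantum switch}

For a unit vector $\Psi$, let
\[
E_t^L(\Psi)=\|a(f)\ep{-\iu tH_L}\Psi\|^2,\qquad E_t=E_t^\infty .
\]
We call $\Psi$ \emph{clear} if it is supported in a compact set at distance more than $\diam K+6\delta$ from $\Sigma$. By Lemma~\ref{lem:gun}, the vectors $\sA$ and $\sB$ are clear for large $J$.

\begin{prop}\label{prop:switch}
Let $\psi\in\mathscr D$ be a unit vector with compact support. As $J\to\infty$, the following limits hold uniformly in the choice of the guns and in the indicated $t$ and $L$, including $L=\infty$.
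\begin{enumerate}
\item[(a)] $E_t^L(\sA\wedge\sB\wedge\psi)\to E_t(\psi)$ for $t\in[0,1]$ and $L\geqslant R^3$.
\item[(b)] If $\psi$ is clear, $E_t^L(\sA\wedge f\wedge\psi)-E_t(\psi)\to0$ for $t\in[J^{-2},1]$ and $L\geqslant R^{3/2}$.
\item[(c)] $E_t^L(\sA\wedge f(\cdot+Re_1)\wedge\psi)\to E_t(\psi)$ for $t\in[0,1]$ and $L\geqslant R^{3/2}$.
\end{enumerate}
\end{prop}

In (b), the particle in the orbital $f$ has been removed. In (a) and (c), nothing happens near the origin.

\begin{proof}
Let $\psi_t=\ep{-\iu tH}\psi$, and let $\chi$ be the multiplication by $\prod_i\eta(4x_i/R)$. Set
\[
\Phi'_t=\psi\quad\text{for }t<J^{-2},\qquad \Phi_t'=\chi\psi_t\quad\text{for }t\geqslant J^{-2}.
\]
For large $J$ we have $\chi\psi=\psi$. The error on $[0,J^{-2}]$ and the jump are then each at most $J^{-2}\|H\psi\|$. Moreover, $\|[H,\chi]\psi_t\|\leqslant C_\psi/R$, because $\|\nabla\psi_t\|^2=2\langle\psi,H\psi\rangle$. Hence $\Phi'$ is a $C_\psi J^{-2}$-solution, and $\|\Phi_t'-\psi_t\|\leqslant C_\psi J^{-2}$.

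Let $\Phi$ be the approximate solution that Proposition~\ref{prop:packets} associates with one of the histories of Lemma~\ref{lem:three}. In (a) and (c), it is carried by the complement of $B_{R/2}$. In (b), this is true for $t\geqslant J^{-2}$. At earlier times its carrier is compatible with the support of $\psi$, because $\psi$ is clear and $2w_t<3\delta$. Since $\Phi'$ is carried by the closure of $B_{R/4}$, we conclude from~\eqref{eq:duhamel} that in all three cases
\begin{equation}\label{eq:joint}
\big\|\ep{-\iu tH_L}(\Phi_0\wedge\psi)-\Phi_t\wedge\Phi_t'\big\|\leqslant C'_\psi J^{-2}.
\end{equation}

In (b), we have $\Phi_0=\sA\wedge g_0(\cdot-y)$, and we superpose these vectors. Let $c_J=(\int g_0)^{-1}=O(J^{3/2})$. The functions $c_Jg_0$ form an approximate identity supported in $B_\delta$, so
\[
\int c_Jf(y)\,g_0(\cdot-y)\dd y\longrightarrow f\quad\text{in }L^2(B_{2\delta}).
\]
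Integrating the difference in~\eqref{eq:joint} against $c_Jf(y)\dd y$ gives an error $O(J^{-1/2})$. Case (c) is the same after a translation.

Thus, in each case and at the stated times, the evolved unit vector equals $\Xi_t\wedge\Phi_t'+o(1)$, with $\Xi_t$ supported outside $B_{R/2}$. By unitarity and~\eqref{eq:wedge}, $\|\Xi_t\|\to1$. Finally,
\[
\|a(f)(\Xi_t\wedge\Phi_t')\|=\|\Xi_t\|\,\|a(f)\Phi_t'\|=\|a(f)\psi_t\|+o(1). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $t_0\in(0,1]$ such that
\[
E_t(f)=|\langle f,\ep{\iu t\Delta/2}f\rangle|^2\geqslant0.99,\qquad t\in[0,t_0].
\]
We choose integers $J_1<J_2<\dots$ inductively and set $R_k=\mu^{J_k}$. Let $\sA_k,\sB_k$ denote guns with parameter $J_k$, let $\Theta_0$ be the vacuum, and let
\[
\Theta_k=\sA_k\wedge\sB_k\wedge\Theta_{k-1}.
\]
For each $k$ there are finitely many such vectors, and they are clear. We can therefore take $J_k$ so large that $R_k\geqslant R_{k-1}^3$ if $k\geqslant2$, and that the errors in Proposition~\ref{prop:switch} are at most $2^{-k}/100$ in the following cases, for every choice of $\Theta_{k-1}$:
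\begin{itemize}
\item in (a), for $\psi=\Theta_{k-1}$ and for $\psi=f\wedge\Theta_{k-1}$;
\item in (b), for $\psi=\Theta_{k-1}$;
\item in (c), for $\psi=f\wedge\Theta_{k-1}$.
\end{itemize}

Iterating (a) with $L=\infty$ shows that, for $t\in[0,t_0]$,
\[
E_t(\Theta_{k-1})\leqslant\sum_{j<k}\frac{2^{-j}}{100},\qquad
E_t(f\wedge\Theta_{k-1})\geqslant0.99-\sum_{j<k}\frac{2^{-j}}{100}.
\]
One more application of (a), (b) and (c) gives, for $t\in[J_k^{-2},t_0]$,
\begin{align}
E_t^{L_k^2}(f\wedge\Theta_k)&\geqslant0.98,\label{eq:a}\\
E_t^{L_k}(\sA_k\wedge f\wedge\Theta_{k-1})&\leqslant0.01,\label{eq:b}\\
E_t^{L_k}(f_k\wedge\sA_k\wedge f\wedge\Theta_{k-1})&\geqslant0.98.\label{eq:c}
\end{align}

Now select one $A$-gun and one $B$-gun for every $k$. Their packets, together with $f$, form an orthonormal family whose supports are pairwise compatible and locally finite. The projection onto their span defines a pure, gauge-invariant, quasi-free hard-core state. We let $\omega$ be the average of these states when all guns are selected independently and uniformly.

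For each selection, the restriction to $B_{L_k}$ is the vector state of $\sA_k\wedge f\wedge\Theta_{k-1}$, and the restriction to $B_{L_k^2}$ is that of $f\wedge\Theta_k$. Averaging~\eqref{eq:a} and~\eqref{eq:b} proves (ii). On the first of these vectors, $b_k$ acts as $a^*(f_k)$. Since $b_k^2=1$,
\[
b_k[\tau_t^{L_k}(n_f),b_k]=b_k\tau_t^{L_k}(n_f)b_k-\tau_t^{L_k}(n_f),
\]
so (iii) follows from~\eqref{eq:b} and~\eqref{eq:c}.

It remains to prove (i). For each selection, the unit ball about $x$ meets at most one packet, provided that $J_1$ is large. The smooth orbital $f$ contributes a constant for bounded $x$. A packet $g$ with parameter $J$ has speed at most $J^6$ and width $J^{-1}$. Its contribution to $\caE_{m,x}^p$ is therefore at most
\[
C\|g\|_{H^{mp}}^2\leqslant C'J^{12mp}\leqslant C''(\log|x|)^{12mp}.
\]
The unit ball about $x$ meets the packets of at most one of all the available guns. If it is an $A$-gun, then $|x|\leqslant4R_k$, and it is selected with probability at most $R_k^{-1/5}$. If it is a $B$-gun, then $|x|\leqslant3R_k^2$, and the probability is at most $R_k^{-2/5}$. In both cases the probability is $O(|x|^{-1/5})$, and (i) follows. \qed

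\begin{rem}
The walls play no role. By Proposition~\ref{prop:switch} with $L=\infty$, the estimates \eqref{eq:a}--\eqref{eq:c} also hold if the state is restricted to the ball and then evolved in all of $\R^3$. They also hold for every single selection of guns. Hence (ii) and (iii) are valid for pure quasi-free states whose local moments grow at most like powers of $\log|x|$. \hfill$\blacktriangleleft$
\end{rem}

\begin{rem}
The dimension enters through the inequality $\lambda<\mu$. By conservation of energy, gaining a factor $\mu$ in speed takes $\mu^2$ times as many particles. They fit in a region that is less than $\mu$ times as wide only if the dimension exceeds two. \hfill$\blacktriangleleft$
\end{rem}

\section{Additional proofs}\label{sec:add}

We prove Proposition~\ref{prop:tree} by iterating one finite tree. We first show that accidental encounters can be removed by a small change of the durations.

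\subsection{Generic trees}

\begin{lemma}\label{lem:generic}
Fix the velocities of a splitting tree. For almost every choice of the durations:
\begin{enumerate}
\item[(i)] the line carrying an edge contains no vertex other than the endpoints of that edge;
\item[(ii)] particles on two edges, neither of which descends from the other, are never at the same place at the same time, except at a vertex from which both edges start.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Edges with a common vertex are never parallel. Let $z$ be an endpoint of the edge $e$, and let $z'$ be a vertex that is not an endpoint of $e$. The path from $z$ to $z'$ in the tree contains either two adjacent edges or a single edge adjacent to $e$. So it contains an edge that is not parallel to $e$. The component of $z'-z$ perpendicular to $e$ is then a nonzero linear function of the durations.

(ii) Measure time from the last common vertex of the two edges. Let $v_0,\dots,v_p$ and $v_0',\dots,v_q'$ be the velocities along the two branches, and let $s_i,s_j'$ be the durations. The relative position at time $s$ is
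\[
\sum_{i<p}s_i(v_i-v_p)-\sum_{j<q}s_j'(v_j'-v_q')+s\,(v_p-v_q').
\]
If one of the vectors $v_i-v_p$, $v_j'-v_q'$ is not a multiple of $v_p-v_q'$, then for almost all durations this never vanishes.

Otherwise all the $v_i$ and $v_j'$ lie on one affine line, namely the line through $v_0$ and $v_0'$. Its point closest to the origin is $v/2$, where $v=v_0+v_0'$. All later generations have speed at most $|v|/2$, so the remaining velocities equal $v/2$. The relative velocity then always has a nonnegative component along $v_0-v_0'$, and this component is positive at first. So the particles never meet again.
\end{proof}

We call such a tree \emph{generic}. In a generic tree, the distance between particles that are not partners is bounded below by a positive constant up to any given time. This follows from (i) if one of them is at rest, and from (ii) and compactness if both move.

\subsection{The module}

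\begin{lemma}\label{lem:module}
There are $\mu\geqslant16$, $1<\lambda\leqslant\mu^{3/4}$, and a generic splitting tree with incoming velocity $e_1$, whose terminal edges are cut off at \emph{terminal points}, such that:
\begin{enumerate}
\item[(i)] all terminal edges are parallel to coordinate axes and have speed $1/\mu$;
\item[(ii)] each terminal point is at distance at least $3$ from the $x_1$-axis and from all edges other than its own;
\item[(iii)] all vertices, and the unit balls about the terminal points, lie within distance $\lambda$ of the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\in\N$ and $k=4^m$. We take the complete binary tree of depth $6m+4$, so that $\mu=4k^{3/2}$. The edges of the first $6m+2$ generations lie in the plane $x_3=0$. They are diagonal in odd generations and parallel to an axis in even ones. Those of generation $6m+3$ leave this plane. Those of generation $6m+4$ are again parallel to an axis, which gives (i).

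We represent directions by primitive integer vectors. Let $d_1,d_2,d_3$ be the directions that a branch takes in generations $2m$, $4m+1$ and $6m+3$. Then
\[
d_1\in\{\pm e_1,\pm e_2\},\qquad d_2\in\{\pm e_1\pm e_2\},\qquad d_3\in\{\pm e_1\pm e_3,\pm e_2\pm e_3\}.
\]
These three vectors are linearly independent. We number the $I=128$ possible triples by $\iota\in\{1,\dots,I\}$, and set $\epsilon=1/(20I)$. We now prescribe the displacements along the edges.
\begin{itemize}
\item The $k$ edges of generation $2m$ have displacements $a_1d_1$, with distinct $a_1\in\{1,\dots,k\}$.
\item The $2k$ descendants in generation $4m+1$ of each of these have displacements $a_2d_2$, with distinct $a_2\in\{1,\dots,2k\}$.
\item The $4k$ descendants in generation $6m+3$ of each of those have displacements $(a_3+\iota\epsilon)d_3$, with distinct $a_3\in\{1,\dots,4k\}$.
\item A terminal edge with direction $d_4$ has displacement $I\epsilon\,d_4$.
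\item All other edges have, for the moment, length zero.
\end{itemize}

Write $d_3=d_4+d_4'$ and $z=a_1d_1+a_2d_2+a_3d_3\in\Z^3$. The terminal edge is the segment
\begin{equation}\label{eq:terminal}
z+\epsilon\,(s\,d_4+\iota\,d_4'),\qquad \iota\leqslant s\leqslant\iota+I,
\end{equation}
and its terminal point corresponds to $s=\iota+I$. By linear independence, $z$ and $\iota$ determine $a_1,a_2,a_3$. Hence $(z,\iota,d_4)$ determines the terminal edge.

All non-terminal edges, and the $x_1$-axis, lie on lines through points of $\Z^3$ with directions in $\caD$. A terminal point differs from $z$ by a vector of length less than $1/8$. This vector has exactly two nonzero coordinates, of moduli $(\iota+I)\epsilon$ and $\iota\epsilon$. The terminal point is therefore at distance at least $\epsilon$ from those of the lines that contain $z$. The other lines are at distance at least $1/\sqrt2$ from $z$.

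Terminal edges are axis-parallel segments with endpoints in $\epsilon\Z^3$. So a terminal point either lies on a given terminal edge or is at distance at least $\epsilon$ from it. In the first case the two have the same $z$. Comparing the larger and the smaller coordinate in~\eqref{eq:terminal}, we see that they also have the same $d_4$ and $\iota$. Hence it is the point's own edge.

By Lemma~\ref{lem:generic}, an arbitrarily small change makes all durations positive and the tree generic. We choose it so that the above distances remain at least $\epsilon/2$. A dilation by $6/\epsilon$ then gives (ii). It gives (iii) with $\lambda=C_0k$, where $C_0$ is an absolute constant. Since $\mu^{3/4}\geqslant k^{9/8}$, we have $\lambda\leqslant\mu^{3/4}$ for large $m$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:tree}}

Let $\theta$ be the longest time from the root of the module to a terminal point, and let $T=\theta+3$.

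The tree of order $0$ is a complete generic splitting tree with incoming velocity $e_1$. We take it so deep that its terminal speed $v_*$ is at most $1/(2T)$. We then shrink it so that its vertices lie in $B_{1/2}$ and are reached by time $1$. Up to time $T$, all its particles except the incoming one stay within distance $1$ of the origin.

For $n\geqslant1$, we dilate the module by $\lambda^{n-1}$ and multiply its velocities by $\mu^n$. At each terminal point we attach a copy of the tree of order $n-1$, turned by a symmetry of the cube so that the terminal edge becomes its incoming edge. The speeds match by Lemma~\ref{lem:module}(i), and the depth is $O(n)$.

Since $\lambda/\mu\leqslant1/2$, the time that a branch spends in the modules is at most
\[
\theta\sum_{j\geqslant1}\lambda^{j-1}\mu^{-j}\leqslant\theta .
\]
All vertices are therefore reached by time $\theta+1=T-2$, which proves (i).

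By induction, up to time $T$ the particles of each attached copy stay in the ball of radius $\lambda^{n-1}$ about its terminal point. Here we count the terminal edges with the module. By Lemma~\ref{lem:module}, these balls lie within distance $\lambda^n$ of the origin and at distance at least $2\lambda^{n-1}$ from the $x_1$-axis. After time $T-2$, every particle is in one of them. This proves (ii).

Let $\rho\in(0,1]$ be a lower bound for the distance between non-partners in the module, and in the tree of order $0$ up to time $T$. We prove (iii) by induction on $n$. Consider two particles that are not partners.
\begin{itemize}
\item If both belong to the dilated module, their distance is at least $\rho\lambda^{n-1}$.
\item If both belong to the same copy, or if one belongs to a copy and the other moves on the edge leading to it, the induction hypothesis applies.
\item If they belong to different copies, their distance is at least $\lambda^{n-1}$, because the terminal points are at least $3\lambda^{n-1}$ apart.
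\item In the remaining case, one belongs to a copy and the other lies on an edge of the module that does not end at that copy. Their distance is at least $2\lambda^{n-1}$ by Lemma~\ref{lem:module}(ii).
\end{itemize}
This completes the proof. \qed

\end{document}
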